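\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\title{Short Proofs for Wheel Recolouring and Frozen $H$-Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ques}[equation]{Question}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\theoremstyle{remark}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\newcommand\Hfrz[1]{\textsc{Frozen $#1$-Colouring}}
\newcommand\Hcol[1]{\textsc{$#1$-Colouring}}
\newcommand\Hrec[1]{\textsc{$#1$-Recolouring}}
\newcommand\Lrec{\textsc{List $W_n$-Recolouring}}
\newcommand\SATrec{\textsc{$3$-Sat Reconfiguration}}

\begin{document}

\begin{abstract}
Brewster, Lee, Moore, Noel and Siggers proved that reconfiguring homomorphisms to an odd wheel is PSPACE-complete. They also classified the graphs $H$ for which the existence of a frozen $H$-colouring is NP-complete to decide. We give short, elementary proofs of both theorems. The first proof joins the clauses of a formula to its variables by paths with lists of size two, and works for every wheel except $W_4$. The second replaces the universal algebra of the original argument by a direct reduction from hypergraph colouring.
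\end{abstract}

\maketitle

\section{Introduction}

Throughout, graphs are finite and undirected. A \emph{homomorphism} from $G$ to $H$, or an \emph{$H$-colouring} of $G$, is a map $V(G)\to V(H)$ that sends edges to edges. The fixed graph $H$ may have loops, while the input graph $G$ is loop-free. This convention is immaterial when $H$ is loop-free. Otherwise it is needed for Theorem~\ref{frozenConn} below to be true, as explained in Section~\ref{conclusion}.

Two $H$-colourings $f$ and $g$ of $G$ are \emph{adjacent} if $f(u)g(v)\in E(H)$ whenever $uv\in E(G)$, and $f$ \emph{reconfigures} to $g$ if they are linked by a sequence of adjacent $H$-colourings. Equivalently, $f$ can be turned into $g$ through $H$-colourings by recolouring one vertex at a time. Indeed, two $H$-colourings that differ at one vertex are adjacent, and any mixture of two adjacent $H$-colourings is an $H$-colouring. The problem \Hrec{H} is as follows.
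\begin{itemize}
\item[] \textbf{Instance:} Two $H$-colourings $f$ and $g$ of a graph $G$.
\item[] \textbf{Question:} Can $f$ be reconfigured to $g$?
\end{itemize}
Since the steps can be guessed one by one, this problem is in PSPACE by Savitch's theorem.

Polynomial-time algorithms were found by Cereceda, van den Heuvel and Johnson~\cite{CHJ} for $H=K_3$ and by Wrochna~\cite{Wrochna} for loop-free graphs $H$ with no $4$-cycle. Bonsma and Cereceda~\cite{BC} proved PSPACE-completeness for cliques on four or more vertices. Let $W_n$ be the \emph{wheel} formed by an $n$-cycle and one further vertex adjacent to the whole cycle. The odd case of the next theorem is the first main result of Brewster, Lee, Moore, Noel and Siggers~\cite{BLMNS}. The even case is due to Lee, Noel and Siggers~\cite{LNS}.

\begin{thm}[\cite{BLMNS,LNS}]
\label{wheelThm}
If $n\geq3$ and $n\neq4$, then \Hrec{W_n} is PSPACE-complete.
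\end{thm}

The proof in~\cite{BLMNS} passes through edge-coloured graphs and uses a freezing gadget, locking cycles, and mixing results for trees and cycles. The proof in~\cite{LNS} builds ``not-both-one'' and ``not-all-zero'' gadgets for quadrangulations of the sphere, and transfers hardness to wheels through double covers and retractions. Our proof has a single type of gadget, a path, and its verification consists of reading the three lines of~\eqref{chains}. The strategy of simulating lists and passing constraints along ``forbidding paths'' is that of Bonsma and Cereceda~\cite{BC}, and a colour of degree three is also the source of the disjunction in~\cite{LNS}. What we add are explicit paths for the wheel in which every edge is a single implication.

An $H$-colouring is \emph{frozen} if it reconfigures to no other $H$-colouring. The second main result of~\cite{BLMNS} concerns the problem \Hfrz{H}.
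\begin{itemize}
\item[] \textbf{Instance:} A graph $G$.
\item[] \textbf{Question:} Is some $H$-colouring of $G$ frozen?
\end{itemize}
A connected graph $H$ is \emph{thermal} if the answer is ``no'' for every non-empty input.

\begin{thm}[\cite{BLMNS}]
\label{frozenConn}
For a connected graph $H$, the problem \Hfrz{H} is in P if $H$ is thermal or $|V(H)|\leq2$, and is NP-complete in all other cases.
\end{thm}

We prove the full version of this theorem, in which $H$ may be disconnected (Theorem~\ref{frozenGeneral}). The original proof rests on the theorem that a constraint satisfaction problem without a Siggers polymorphism is NP-complete. That theorem is applied through a lemma strong enough to imply the dichotomy of Hell and Ne\v{s}et\v{r}il~\cite{HN}. We observe that a weaker lemma suffices, and we prove it from scratch in half a page. The passage from that lemma to frozen colourings follows~\cite{BLMNS} and is included in full. The only hardness results that we assume in this paper are those for $3$-satisfiability reconfiguration and hypergraph colouring.

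Section~\ref{wheelSec} deals with wheels and Section~\ref{frozenSec} with frozen colourings; the two can be read independently. Section~\ref{conclusion} discusses inputs with loops.

\section{Wheel Recolouring is Hard}
\label{wheelSec}

\subsection{Preliminaries}

Fix $n\geq3$ with $n\neq4$. Let $V(W_n)=\mathbb{Z}_n\cup\{\alpha\}$, where each $i\in\mathbb{Z}_n$ has neighbourhood $N(i)=\{i-1,\alpha,i+1\}$. The hypothesis on $n$ ensures that $i$ is not adjacent to $i+3$, and that $i-2\neq i+2$. By a \emph{list} we mean one of the sets
\begin{equation}
\label{lists}
\{-1,\alpha,1\}=N(0),\qquad \{i,i+2\}=N(i+1)\cap N(\alpha),\qquad \{i,\alpha\}=N(i-1)\cap N(i+1).
\end{equation}
In the problem \Lrec{}, every vertex of the input graph comes with a list, and all colourings must give each vertex a colour from its list.

The problem \SATrec{} takes a formula in conjunctive normal form, with at most three literals per clause, and two satisfying assignments. It asks whether the first can be turned into the second through satisfying assignments by flipping one variable at a time.

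\begin{thm}[Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP}]
\SATrec{} is PSPACE-complete.
\end{thm}

Theorem~\ref{wheelThm} therefore follows from two polynomial-time reductions.

\begin{lem}
\label{listToWheel}
\Lrec{} reduces to \Hrec{W_n}.
\end{lem}

\begin{lem}
\label{satToList}
\SATrec{} reduces to \Lrec.
\end{lem}

\subsection{A Frozen Wheel and Proof of Lemma~\ref{listToWheel}}

\begin{proof}[Proof of Lemma~\ref{listToWheel}]
Add a copy of $W_n$ to the input graph, and extend both given colourings to it by the identity. Using~\eqref{lists}, join each old vertex to one or two vertices of the copy whose common neighbourhood in $W_n$ is its list.

Every vertex of $W_n$ is the only common neighbour of its neighbours. For $i\in\mathbb{Z}_n$ this follows from the last identity in~\eqref{lists}, and for $\alpha$ it holds because $W_n$ has no loops. So no vertex of the copy can be the first of the copy to change colour. The copy thus keeps its colouring forever, and the new edges enforce exactly the lists.
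\end{proof}

\subsection{Implication Paths and Proof of Lemma~\ref{satToList}}

\begin{defn}
Write $[a;b]$ or $[a;b,c]$ for a list in which the first colour $a$ is \emph{marked}. For two marked lists, $A\to[p;q]$ means that $p$ is adjacent to every colour of $A$, and that the marked colour is the one and only colour of $A$ not adjacent to $q$.
\end{defn}

Thus, if $u$ and $v$ have lists $A$ and $B$ with $A\to B$, then an edge $uv$ imposes exactly one condition: if $u$ takes its marked colour, then so does $v$. We have
\begin{equation}
\label{chains}
\begin{aligned}
{}[-1;1,\alpha]&\to[0;2]\to[1;3]\to[2;4]\to\cdots\to[n-1;n+1]=[-1;1],\\
{}[\alpha;-1,1]&\to[0;\alpha]\to[1;3]\to[2;4]\to\cdots\to[n-1;n+1]=[-1;1],\\
{}[1;-1,\alpha]&\to[0;-2]\to[\alpha;-3]\to[-2;\alpha]\to[-1;1].
\end{aligned}
\end{equation}
In each arrow, the required non-adjacency is either between $\alpha$ and itself or between two elements of $\mathbb{Z}_n$ that differ by $3$. The automorphism of $W_n$ that fixes $\alpha$ and sends $i$ to $-i$ gives three more chains, which end in $[1;-1]$. So, for every $\gamma\in\{-1,\alpha,1\}$ and $\varepsilon\in\{-1,1\}$, we have a chain from $\{-1,\alpha,1\}$ with $\gamma$ marked to $\{-1,1\}$ with $\varepsilon$ marked. Call it the \emph{$(\gamma,\varepsilon)$-chain}.

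\begin{proof}[Proof of Lemma~\ref{satToList}]
Delete every clause that contains both a variable and its negation, and repeat literals so that each clause has exactly three. Repeated literals are treated as separate. Write $1$ for true and $-1$ for false. We build a graph $G$ with lists in two steps.

\begin{step}
Each variable $x$ is a vertex with list $\{-1,1\}$. Each clause $c$ is a vertex with list $\{-1,\alpha,1\}$, and we label the three literals of $c$ bijectively with these three colours.
\end{step}

\begin{step}
Consider each literal of each clause $c$. Suppose that it has label $\gamma$, and is true when its variable $x$ has value $\varepsilon$. Let $A_0\to\cdots\to A_t$ be the $(\gamma,\varepsilon)$-chain. Add a path $c=u_0,u_1,\dots,u_t=x$ whose internal vertices are new, and give each internal vertex $u_j$ the list $A_j$.
\end{step}

Given a choice of colours from the lists, say that $u_j$ is \emph{marked} on its path if it has the marked colour of $A_j$. In particular, $u_0$ is marked when its colour is the label of the literal, and $u_t$ is marked when the literal is true. The choice is a $W_n$-colouring if and only if
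\begin{equation}
\label{rule}
\text{on every path and for every $j<t$, if $u_j$ is marked, then $u_{j+1}$ is marked.}
\end{equation}

For a satisfying assignment $\sigma$, a \emph{standard colouring} is obtained as follows. Colour the variables by $\sigma$, and colour each clause with the label of one of its true literals. Mark all internal vertices on the paths of true literals, and no other internal vertices. This satisfies~\eqref{rule}. Any two standard colourings for $\sigma$ reconfigure to each other, as the clauses can be recoloured one at a time. The reduction outputs $G$ and a standard colouring for each of the two given assignments.

By~\eqref{rule}, in any colouring the colour of each clause is the label of a true literal. Hence a recolouring sequence, restricted to the variables, is a sequence of satisfying assignments in which at most one variable changes at each step.

For the converse, it is enough to consider satisfying assignments $\sigma$ and $\sigma'$ that differ in one variable $x$. No clause contains both $x$ and $\neg x$, so each clause has a literal that is true under both assignments. Start from the standard colouring for $\sigma$ that uses the labels of these literals. On each path whose literal is about to become false, $u_0$ is unmarked, so we may unmark $u_1,\dots,u_{t-1}$ in this order. Now no neighbour of $x$ is marked, so we may recolour $x$. Finally, on each path whose literal has become true, mark $u_{t-1},\dots,u_1$ in this order. Every step preserves~\eqref{rule}, and we end at a standard colouring for $\sigma'$.
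\end{proof}

\section{Frozen Homomorphisms and Hypergraph Colouring}
\label{frozenSec}

\subsection{Thermal Graphs and the Freezer}

The notions and observations in this subsection come from~\cite{BLMNS}. In the \emph{categorical product} of graphs, written $\times$, two tuples are adjacent when they are adjacent in every coordinate. A \emph{common neighbour} of a set is a vertex adjacent to all of its members; every vertex is a common neighbour of the empty set.

\begin{defn}
Let $F$ be a component of $H$. Consider the sets $T\subseteq V(F)$ such that each $\beta\in T$ is the only common neighbour in $F$ of $N_F(\beta)\cap T$. A union of such sets is again such a set, so there is a largest one, denoted $S_F$. The \emph{freezer} of $H$ is the union of the induced subgraphs $F[S_F]$ over all components $F$.
\end{defn}

\begin{lem}
\label{basic}
Let $f$ be an $H$-colouring of $G$ and let $F$ be a component of $H$.
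\begin{enumerate}[(a)]
\item The colouring $f$ is frozen if and only if, for every $v\in V(G)$, the colour $f(v)$ is the only common neighbour of $f(N_G(v))$ in $H$.
\item If $f$ is frozen, then it maps $G$ into the freezer of $H$.
\item The graph $F$ is thermal if and only if $S_F=\emptyset$.
\end{enumerate}
\end{lem}

\begin{proof}
As $v$ has no loop, the colours available to it are the common neighbours of $f(N_G(v))$. This gives~(a). For~(b), let $T=f(V(G))\cap V(F)$. If $f(v)\in T$, then $f(N_G(v))\subseteq N_F(f(v))\cap T$, so $T\subseteq S_F$ by~(a). For~(c), if $S_F=\emptyset$, then $F$ is thermal by~(b) with $H=F$. Otherwise, the projection of the non-empty loop-free graph $F[S_F]\times K_2$ to $F$ is frozen by~(a).
\end{proof}

\subsection{The General Dichotomy}

The following is~\cite[Theorem~3.11]{BLMNS}; for connected $H$ it is Theorem~\ref{frozenConn}. A graph with a loop counts as non-bipartite.

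\begin{thm}
\label{frozenGeneral}
The problem \Hfrz{H} is in P if one of the following holds, and is NP-complete if none does.
\begin{enumerate}[(i)]
\item Every non-thermal component of $H$ has at most two vertices.
\item Some component of $H$ is $K_2$, and the freezer of $H$ is bipartite.
\item Some component of $H$ is a single vertex with a loop.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of the polynomial cases]
If $|V(H)|\leq1$, then there is at most one map to test. So let $|V(H)|\geq2$. We may reject any input $G$ with an isolated vertex, since that vertex can always be recoloured. Assume that $G$ has none.

In case~(iii), the constant map to the looped vertex is frozen, so we accept. In case~(ii), we accept exactly when $G$ is bipartite. This condition is necessary by Lemma~\ref{basic}(b), and sufficient because every homomorphism of $G$ to the component $K_2$ is frozen.

Suppose that only~(i) holds. A component on two vertices $\beta,\delta$ with a loop at $\beta$ is thermal: the colour $\delta$ can always be changed to $\beta$, and if every vertex has colour $\beta$, then any one of them can be changed to $\delta$. So each non-thermal component is $K_1$ or $K_2$. The freezer is then bipartite, so $K_2$ does not occur, as~(ii) fails. Hence the freezer has no edges, and we reject every non-empty $G$.
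\end{proof}

\subsection{Homomorphisms to Hypergraphs}

A \emph{hypergraph} is a finite set of vertices with a family of non-empty subsets, called edges. A \emph{homomorphism} of hypergraphs is a map of the vertices under which the image of every edge is an edge. For a fixed hypergraph $\mathcal{H}$, the problem \Hcol{\mathcal{H}} asks whether a given hypergraph, with edges of any size, has a homomorphism to $\mathcal{H}$. We use the following classical fact.

\begin{thm}[Lov\'asz~\cite{Lovasz}; see {\cite[problems SP4 and GT4]{GJ}}]
\label{weak}
For each fixed $s\geq2$, it is NP-complete to decide whether the vertices of a hypergraph can be coloured with $s$ colours so that no edge is monochromatic.
\end{thm}

The statement of the next lemma follows from~\cite[Lemma~3.16]{BLMNS}, and from independent work of Ham and Jackson~\cite{HJ}. Both use universal algebra, and both cover the harder situation in which input edges are no larger than the largest edge of $\mathcal{H}$, provided that this has size at least three. Frozen colourings impose no such bound. Larger edges can be a source of hardness: as noted in~\cite{HJ}, edges of size three turn \Hcol{K_2} into not-all-equal satisfiability. We exploit them for every $\mathcal{H}$, after the standard step of passing to a core.

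\begin{lem}
\label{hyperLem}
If a hypergraph $\mathcal{H}=(S,\mathcal{D})$ has at least one edge and has no edge of size one, then \Hcol{\mathcal{H}} is NP-hard.
\end{lem}

\begin{proof}
If some homomorphism $h:\mathcal{H}\to\mathcal{H}$ is not surjective, then replace $S$ by $h(S)$ and keep only the edges contained in $h(S)$. The old and new hypergraphs have homomorphisms to each other, so neither the problem nor the hypotheses change. We may therefore assume that every such $h$ is a permutation. Its inverse, being a power of $h$, is then a homomorphism too.

Let $L$ be an inclusion-maximal edge. Consider the sets that are maximal among the subsets of $L$ not in $\mathcal{D}$. They cover $L$, since no singleton is an edge. Let $M_1,\dots,M_s$ be a minimal cover of $L$ by such sets. Then $s\geq2$ because $L\in\mathcal{D}$, and each $M_i$ has an element $a_i$ lying in no other $M_j$. The maximality of $L$ and of $M_i$ gives
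\begin{align}
L\cup X\in\mathcal{D}&\iff X\subseteq L &&\text{for all }X\subseteq S,\label{Ltest}\\
M_i\cup X\in\mathcal{D}&\iff X\not\subseteq M_i &&\text{for all }X\subseteq L.\label{Mtest}
\end{align}

We reduce from the problem in Theorem~\ref{weak} with $s$ colours. Given an instance $(V,E)$ with $V\cap S=\emptyset$, let $\mathcal{G}$ be the hypergraph on $S\cup V$ with the edges
\[
D\quad(D\in\mathcal{D}),\qquad L\cup V,\qquad M_i\cup e\quad(1\leq i\leq s,\ e\in E).
\]
A homomorphism $\mathcal{G}\to\mathcal{H}$ restricts to a homomorphism $h:\mathcal{H}\to\mathcal{H}$, and after composing with $h^{-1}$ it is the identity on $S$. By~\eqref{Ltest} and~\eqref{Mtest}, a homomorphism therefore exists if and only if there is a map $f:V\to L$ such that $f(e)\not\subseteq M_i$ for all $e\in E$ and all $i$.

Given such an $f$, colour each $v\in V$ with an index $i$ for which $f(v)\in M_i$; no edge is then monochromatic. Conversely, given an $s$-colouring with no monochromatic edge, we obtain such an $f$ by sending the vertices of colour $i$ to $a_i$.
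\end{proof}

\subsection{The Reduction}

It remains to encode a hypergraph as a graph. We use the construction of~\cite{BLMNS}, which was inspired by Fiala and Paulusma~\cite{FP}, with an extra factor $K_3$ to keep the graph loop-free.

\begin{proof}[Proof of the NP-complete cases of Theorem~\ref{frozenGeneral}]
Membership in NP follows from Lemma~\ref{basic}(a). Suppose that (i)--(iii) all fail, so that in particular $|V(H)|\geq3$. Define a graph $J$ as follows.
\begin{itemize}
\item If $H$ has a component $K_2$, let $J$ be the union of the non-bipartite components of the freezer. It is non-empty because~(ii) fails.
\item Otherwise, let $J$ be the union of the components of the freezer that have an edge (possibly a loop). Since~(i) fails, some component $F$ with at least three vertices has $S_F\neq\emptyset$. By definition, each vertex of this $S_F$ has a neighbour in $S_F$, so $J$ is non-empty.
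\end{itemize}
In both cases, the definition of the freezer shows that
\begin{equation}
\label{unique}
\text{for all $\beta\in V(J)$, the set $N_J(\beta)$ is non-empty and its only common neighbour in $H$ is $\beta$.}
\end{equation}

Let $\mathcal{H}$ be the hypergraph on $V(J)$ whose edges are the sets with exactly one common neighbour in $H$. It has an edge by~\eqref{unique}. Suppose that $\{\delta\}$ is an edge, so that $\delta$ has just one neighbour $\beta$ in $H$. Then $N_J(\delta)=\{\beta\}$, and~\eqref{unique} says that $\delta$ is the only neighbour of $\beta$. The component of $H$ containing $\delta$ is thus a looped vertex or $K_2$. The former is excluded because~(iii) fails, and the latter by the choice of $J$. So \Hcol{\mathcal{H}} is NP-hard by Lemma~\ref{hyperLem}.

Write $V(J)=\{\beta_1,\dots,\beta_m\}$. Let $P=J\times\dots\times J\times K_3$, with $m$ factors $J$, and fix a vertex $z$ of $P$ whose first $m$ coordinates are $\beta_1,\dots,\beta_m$. Given a hypergraph $(V,E)$, form a graph $G$ as follows. For each $v\in V$, take a copy $P_v$ of $P$, and let $z_v$ be its copy of $z$. For each $e\in E$, add a vertex $w_e$ with neighbourhood $\{z_v:v\in e\}$.

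Suppose that $f:(V,E)\to\mathcal{H}$ is a homomorphism. If $f(v)=\beta_i$, then colour $P_v$ by projection onto coordinate $i$, so that $z_v$ receives $f(v)$. Give $w_e$ the unique common neighbour of $f(e)$. This is an $H$-colouring. As no factor of $P$ has an isolated vertex, a vertex of $P_v$ with colour $\beta$ has neighbours of every colour in $N_J(\beta)$. So the colouring is frozen by~\eqref{unique} and Lemma~\ref{basic}(a).

Conversely, let $g$ be a frozen $H$-colouring of $G$, and put $f(v)=g(z_v)$. By Lemma~\ref{basic}(b), $g$ maps into the freezer. We claim that $f(v)\in V(J)$. If $H$ has no component $K_2$, then this holds because $z_v$ has a neighbour. Otherwise, each coordinate of $z$ lies in a non-bipartite component of its factor, and so on closed walks of every sufficiently large odd length. Hence $z_v$ lies on an odd closed walk. The image of this walk shows that $f(v)$ lies in a non-bipartite component of the freezer, which proves the claim. Finally, for each $e\in E$, the set $f(e)=g(N_G(w_e))$ has exactly one common neighbour by Lemma~\ref{basic}(a). Thus $f$ is a homomorphism to $\mathcal{H}$.
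\end{proof}

\section{Concluding Remarks}
\label{conclusion}

The conventions of~\cite{BLMNS} permit loops in the input graph, but the characterisation of frozen colourings used there (our Lemma~\ref{basic}(a)) requires a loop-free input. Allowing loops does not affect the hardness results proved above, and it changes nothing when $H$ is loop-free. In general, however, Theorem~\ref{frozenConn} has to be read with loop-free inputs, unless $\mathrm{P}=\mathrm{NP}$.

To see this, let $H$ be a path on three vertices with a loop at its centre, and allow $G$ to have loops. Any vertex coloured with an end of the path can be recoloured with the centre. If all vertices are coloured with the centre, then precisely those without loops can be recoloured. So $G$ has a frozen $H$-colouring if and only if every vertex of $G$ has a loop. With such inputs, $H$ would be a connected non-thermal graph on three vertices for which the problem is trivial. This leaves a separate classification problem.

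\begin{ques}
For which graphs $H$ with loops is \Hfrz{H} NP-complete when the input may also have loops?
\end{ques}

\end{document}
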